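\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\title{A short proof of the end-to-end construction of compact constant
mean curvature surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\e}{\varepsilon}

\begin{document}

\maketitle

\section{Introduction}

Round spheres were the only known compact constant mean curvature
surfaces in $\R^3$ until H. Wente found immersed tori \cite{Wen}.
N. Kapouleas then reached every genus $\geq 3$ by joining spheres with
small necks \cite{Kap-1}, and genus $2$ by fusing Wente tori
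\cite{Kap-2}. Noncompact surfaces with Delaunay ends are more plentiful.
The nondegenerate ones come in smooth families \cite{KMP}, several
gluing methods produce them \cite{MP}, \cite{MPP}, and J. Ratzkin
\cite{Rat}, following an observation of R. Kusner, showed how to join two
of them along matching ends.

\medskip

M. Jleli and F. Pacard \cite{JP} assembled such surfaces into compact
ones shaped like a wheel. The hub is a surface with $k\geq 3$ ends. Each
of its ends is joined, by a spoke made of $n$ Delaunay periods, to a
surface with three ends, and the remaining ends are joined in pairs to
form the rim. Their theorem states that, if the lengths fit and $n$ is
large, the wheel can be perturbed into a constant mean curvature surface.
Their argument inverts the Jacobi operator of each summand on a weighted
space enlarged by a deficiency space, extends the deficiency functions to
the wheel, and glues the parametrices. Versions in higher dimensions are
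due to M. Jleli \cite{Jle-1}, \cite{Jle-2}.

\medskip

We prove this theorem (Theorem~\ref{th:main} below) with no weighted
Fredholm theory, no deficiency space and no parametrix. The proof rests
on three observations~:
\begin{itemize}
\item[(i)] The error in the mean curvature is exponentially small in
$n$. It is therefore enough to bound the inverse of the Jacobi operator,
in ordinary H\"older spaces, by \emph{some} power of $n$. When this is
done by contradiction, all polynomial factors can be ignored.

\item[(ii)] A bounded approximate Jacobi field decays toward the middle
of a neck if the Fourier modes $0, \pm 1$ of its Cauchy data are small on
the middle circle. By symmetry, only four numbers have to be controlled.

\item[(iii)] Four applications of Green's formula give a triangular
linear system for these numbers. The test functions are obtained by
cutting the rim and moving the parameters of the construction.
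\end{itemize}
Apart from classical formulas for Delaunay surfaces, we use only the
maximum principle and Schauder theory. As in \cite{JP}, the building
blocks are given: their existence is a hypothesis of the theorem.

\medskip

The approximate solution and the computation in Lemma~\ref{le:period}
come from \cite{JP}. Estimating a glued operator by contradiction with the
nondegeneracy of the summands is a standard device, see \cite{MPo}. The
pairing of Jacobi fields by Green's formula is the symplectic form of
\cite{KMP}, and deformations which change the necksize already play a
role in \cite{Rat}. For operators on long cylindrical necks, it is known
that a finite dimensional matching problem decides whether the inverse
is polynomially bounded \cite{CLM}, \cite{Nic}, \cite{Lan}. We follow
that principle but use none of those results. Section numbers of
\cite{JP} refer to its arXiv version.

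\section{Delaunay surfaces}

\subsection{Isothermal parametrization}

We recall the classical description (see \cite{MP}, \cite{MPP}). For
$\tau \in (-\infty,0)\cup(0,1)$, let $\sigma(s)$ be the nonconstant
periodic solution of $\sigma''=-\tau^2\sinh\sigma\cosh\sigma$ which is
minimal at $s=0$ and satisfies
\[
\sigma'^2+\tau^2\cosh^2\sigma=1 \quad (\tau>0), \qquad\qquad
\sigma'^2+\tau^2\sinh^2\sigma=1 \quad (\tau<0).
\]
Its least period is written $2s_\tau$. We set
\[
r:=\tfrac12|\tau|\,e^\sigma, \qquad
z(s):=\int_0^s\left(r^2+\tfrac14\tau|\tau|\right), \qquad
T_\tau:=z(s_\tau),
\]
so that $r'^2+z'^2=r^2$. Let $\vec o$ be a point, let $\vec a,\vec b$ be
orthonormal vectors orthogonal to $\vec e_3$, and let
$\vec\omega:=\cos\theta\,\vec b+\sin\theta\,\vec e_3$. The Delaunay
surface with \emph{data} $(\tau,\vec o,\vec a,\vec b)$ and its unit
normal are
\[
X(s,\theta):=\vec o+z\,\vec a+r\,\vec\omega, \qquad\qquad
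\vec N:=\sigma'\,\vec a-\frac{z'}{r}\,\vec\omega .
\]
It has metric $r^2(ds^2+d\theta^2)$ and mean curvature $1$.

\medskip

For each integer $j$, the function $r(js_\tau+t)$ is even in $t$ and
$z(js_\tau+t)-jT_\tau$ is odd in $t$. At $s=js_\tau$ we have $r'=0$, hence
$z'=\pm r$ and $z'=z'^2+\tau|\tau|/4$. Since $r''=r(1-2z')$, we find at
this point
\begin{equation}
\sigma''=(-1)^j\mu_\tau, \qquad r=\tfrac12\,|1-(-1)^j\mu_\tau|,
\qquad \mbox{where} \quad \mu_\tau:=\sqrt{1-\tau|\tau|}\notin\{0,1\}.
\label{eq:turn}
\end{equation}

\begin{lemma}
We have $T_\tau>0$ and $\del_\tau T_\tau>0$.
\label{le:period}
\end{lemma}
{\bf Proof~:} On $[0,s_\tau]$, the function $\sigma$ increases through an
interval centered at $0$, and $z'$ equals $\frac12\tau^2e^\sigma\cosh\sigma$
if $\tau>0$ and $\frac12\tau^2e^\sigma\sinh\sigma$ if $\tau<0$. Write
$T_\tau=\int z'\,d\sigma/\sigma'$ and drop the odd part of the integrand.
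The substitutions $\tau\sinh\sigma=\sqrt{1-\tau^2}\,\sin x$ and
$|\tau|\sinh\sigma=\sin x$ give, respectively,
\[
T_\tau=\int_0^{\pi/2}\!\sqrt{\sin^2x+\tau^2\cos^2x}\,dx \quad(\tau>0),
\qquad
T_\tau=\int_0^{\pi/2}\!\frac{\sin^2x\,dx}{\sqrt{\tau^2+\sin^2x}}
\quad(\tau<0).
\]
Both integrands are positive and have positive derivative in $\tau$.
\hfill $\Box$

\subsection{The Jacobi operator}

The Jacobi operator $\calL:=\Delta+|A|^2$ of a surface is the
linearization of $2H$ among normal graphs. In particular, the normal
velocity of a family of surfaces with $H=1$ is a Jacobi field, that is, a
solution of $\calL Z=0$. On a Delaunay surface,
\[
r^2\calL=L_\tau:=\del_s^2+\del_\theta^2+V, \qquad
V:=\tau^2\cosh(2\sigma).
\]
The equations for $\sigma$ give $|\sigma'|\leq1$ and
\begin{equation}
(\del_s^2+V)\cosh\sigma=\lambda\cosh\sigma, \qquad
\lambda:=1 \ \ (\tau>0), \qquad \lambda:=1+\tau^2 \ \ (\tau<0).
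\label{eq:ground}
\end{equation}
We work with parameters in
\[
\calT:=(-\sqrt3,0)\cup(0,1),
\]
so that $\lambda<4$. This covers the range $(\tau_*,0)\cup(0,1)$ of
\cite{JP}, on which the Fourier modes of order $\geq2$ are required to
have positive indicial roots. Indeed, $\cosh\sigma\cos2\theta$ is a
periodic Jacobi field when $\tau=-\sqrt3$, so $\tau_*\geq-\sqrt3$. This
threshold is the first bifurcation point of the nodoids, studied in
\cite{Ros}. The use of the maximum principle below follows \cite{MPP},
where it is applied for $\tau>-\sqrt2$.

\medskip

On a cylinder $[0,2\ell]\times S^1$ we write $\rho(s):=\min(s,2\ell-s)$.

\begin{lemma}
Let $J\subset\calT$ be compact and let $\gamma>0$. There are $C,\eta>0$
with the following property. Let $\tau\in J$, $\ell\geq1$, $\e\geq0$, and
let $u\in\calC^2([0,2\ell]\times S^1)$ satisfy
\[
\|u\|_{\calC^1}\leq1, \qquad |L_\tau u|\leq e^{-\gamma\rho}+\e .
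\]
Assume that the Fourier coefficients of order $0,\pm1$ of $u(\ell,\cdot)$
and of $\del_su(\ell,\cdot)$ have modulus at most $\e$. Then
\[
u^2\leq C\,(e^{-\eta\rho}+\ell^2\e).
\]
\label{le:neck}
\end{lemma}
{\bf Proof~:} Since $\|u\|_{\calC^1}\leq1$, we have
$\sup_\theta u(s,\theta)^2\leq C\,\|u(s,\cdot)\|_{L^2(S^1)}$. It is thus
enough to bound this $L^2$ norm.

\medskip

\noindent\emph{Low modes.} A Fourier coefficient $y(s)$ of order
$j\in\{0,\pm1\}$ satisfies $|y''+(V-j^2)y|\leq e^{-\gamma\rho}+\e$. The
homogeneous equation has a nonzero periodic solution, $\sigma'$ or
$z'/r$, because $\vec a\cdot\vec N$ and $\vec b\cdot\vec N$ are Jacobi
fields. Its monodromy matrix has determinant $1$ and the eigenvalue $1$,
so it is unipotent and its powers grow at most linearly. The solution
operator from $t$ to $s$ therefore has norm at most $C(1+|s-t|)$. For
$s\leq\ell$, variation of constants starting from $\ell$ gives
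\[
|y(s)|\leq C\ell\e+C\int_s^\ell(1+t-s)\,(e^{-\gamma t}+\e)\,dt
\leq C\,(e^{-\gamma s}+\ell^2\e).
\]
The case $s\geq\ell$ is the same.

\medskip

\noindent\emph{High modes.} Let $v$ be the part of $u$ of order
$|j|\geq2$, and let $f(s):=\|v(s,\cdot)\|_{L^2(S^1)}$. Where $f>0$, the
inequalities $ff''\geq\langle v,\del_s^2v\rangle$ and
$\|\del_\theta v\|_{L^2}^2\geq4f^2$ give
\[
Pf\geq-\sqrt{2\pi}\,(e^{-\gamma\rho}+\e), \qquad\mbox{where}\quad
P:=\del_s^2+V-4 .
\]
Choose $\eta\in(0,\gamma]$ with $\eta^2+3\eta\leq4-\lambda$ on $J$. For
$\zeta\in\{0,\pm\eta\}$, it follows from (\ref{eq:ground}) that
\[
P(e^{\zeta s}\cosh\sigma)
=(\lambda-4+\zeta^2+2\zeta\sigma'\tanh\sigma)\,e^{\zeta s}\cosh\sigma
\leq-\eta\,e^{\zeta s}\cosh\sigma .
\]
Let $g:=K(e^{-\eta s}+e^{-\eta(2\ell-s)}+\e)\cosh\sigma$. If $K$ is large
in terms of $\eta$, then $f\leq g$ at both endpoints and $P(f-g)>0$
wherever $f>0$. Suppose that $(f-g)/\cosh\sigma$ has a maximum $\kappa>0$.
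Then $f-g-\kappa\cosh\sigma$ has an interior maximum equal to $0$, at a
point where $f>0$. At this point $P(f-g-\kappa\cosh\sigma)>0$, which is
impossible. Hence $f\leq g$. \hfill $\Box$

\section{Building blocks}

All our surfaces are immersed, and the building blocks are complete with
mean curvature $1$. An end is said to have data
$(\tau,\vec o,\vec a,\vec b)$ if it is parametrized by $X+w\,\vec N$ on
$[0,\infty)\times S^1$, where $X$ is the Delaunay surface with these data
and $w$ decays exponentially with all its derivatives. Removing the ends
leaves the compact \emph{core}.

\begin{definition}
A surface with such ends is nondegenerate if $0$ is its only Jacobi field
which decays exponentially on every end.
\end{definition}

A \emph{smooth family} is understood in the sense of the moduli space
\cite{KMP}. The core and the data depend smoothly on the parameters, and
there is $\gamma>0$ such that $w$ and its first derivatives in the
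parameters are $O(e^{-\gamma s})$, with all their derivatives in
$(s,\theta)$. These bounds are locally uniform in the parameters.

\medskip

Fix $k\geq3$ and a compact interval $I\subset\calT$, and set
$\alpha_k:=\frac\pi2-\frac\pi k$. Let $S_i$ be the reflection in the plane
$x_i=0$, let $R$ be the rotation by $2\pi/k$ about the $x_3$-axis, and let
$\calG_k$ be the group generated by $R$, $S_1$ and $S_3$.

\subsection{Type-1 surfaces}

For $(\tau,\alpha)$ near $I\times\{\alpha_k\}$, we are given a smooth
family of nondegenerate surfaces $\Sigma_{\tau,\alpha}$, invariant under
$S_1$ and $S_3$, with three ends $E^0$, $E^1$ and $S_1E^1$~:
\begin{itemize}
\item[(i)] The end $E^0$ has data
$(\tau,-d^0\vec e_2,-\vec e_2,\vec e_1)$ and graph function $w^0$.

\item[(ii)] The end $E^1$ has data
$(\bar\tau,d^1\vec a_\alpha,\vec a_\alpha,\del_\alpha\vec a_\alpha)$ and
graph function $w^1$, where $\bar\tau\in\calT$ and
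\[
\vec a_\alpha:=-\sin\alpha\,\vec e_1-\cos\alpha\,\vec e_2, \qquad
\bar\tau=-\tau/\sqrt{2\cos\alpha}.
\]
\end{itemize}
Here $d^0$ and $d^1$ are functions of $(\tau,\alpha)$. The value of
$\bar\tau$ is the one imposed by the balancing formula
$\tau|\tau|+2\cos\alpha\,\bar\tau|\bar\tau|=0$.

\subsection{Type-2 surfaces}

For $\tau$ near $I$, we are given a smooth family of nondegenerate
$\calG_k$-invariant surfaces $\bar\Sigma_\tau$ with $k$ ends $R^j\bar E$.
The end $\bar E$ has data $(\tau,\bar d\,\vec e_2,\vec e_2,\vec e_1)$ and
graph function $\bar w$, where $\bar d$ is a function of $\tau$.

\medskip

These are the hypotheses of \cite[\S4]{JP}, where examples are described,
except that we do not need to assume separately that the ends are regular.
One point of notation deserves comment. In \cite[\S4.2]{JP} only the
rotations are listed in the group of a Type-2 surface. The reflections are
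nevertheless part of the setting. That paper announces dihedral symmetry,
and it requires the invariant surfaces, not taken modulo rigid motions, to
form a one-dimensional moduli space. This cannot hold for the rotation
group alone, which commutes with all translations along, and rotations
about, the $x_3$-axis. These two motions are excluded by $S_3$ and $S_1$,
which we have therefore written explicitly.

\section{The construction}

Taking $\alpha=\alpha_k$, we define on $I$ the functions
\[
\Lambda(\tau):=\frac{\sin(\pi/k)\,(d^0+\bar d)-d^1}{T_{\bar\tau}},
\qquad\qquad
\Gamma(\tau):=2\sin(\pi/k)\,\frac{T_\tau}{T_{\bar\tau}} .
\]
Since $\bar\tau$ is a negative multiple of $\tau$, Lemma~\ref{le:period}
gives
\begin{equation}
\Gamma>0 \qquad\mbox{and}\qquad \Gamma'>0 \qquad\mbox{on } I.
\label{eq:Gamma}
\end{equation}
From now on, $C$ and $c$ denote positive constants which do not depend on
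$n$ or on $\tau\in I$, and may change from line to line.

\subsection{Connecting the ends}

Let $n,m$ be large integers and let $(\tau,\alpha)$ be any value of the
parameters. Set
\[
\ell_0:=n\,s_\tau, \qquad \ell_1:=m\,s_{\bar\tau}, \qquad
\delta:=d^0+\bar d+2nT_\tau,
\]
and translate $\Sigma_{\tau,\alpha}$ by $\delta\,\vec e_2$. Fix a smooth
function $\xi$, equal to $1$ on $(-\infty,-1]$, with $\xi(t)+\xi(-t)=1$.

\medskip

The Delaunay models of $\bar E$ and of the translated end $E^0$ coincide
under $s\mapsto2\ell_0-s$. The \emph{spoke} is the normal graph, over the
part $0\leq s\leq2\ell_0$ of the model of $\bar E$, of
\[
\xi(s-\ell_0)\,\bar w(s,\theta)+\xi(\ell_0-s)\,w^0(2\ell_0-s,\theta).
\]
The \emph{rim neck} is the normal graph, over the part
$0\leq s\leq2\ell_1$ of the translated model of $E^1$, of
\[
\xi(s-\ell_1)\,w^1(s,\theta)+\xi(\ell_1-s)\,w^1(2\ell_1-s,\theta).
\]
We denote by $C_0=\{s=\ell_0\}$ and $C_1=\{s=\ell_1\}$ the middle circles
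of these two necks, and we define two surfaces with boundary~:
\begin{itemize}
\item[(i)] $\Omega_0$ consists of the core of $\bar\Sigma_\tau$, the half
$s\leq\ell_0$ of the spoke, and the images of this half under the
rotations $R^j$.

\item[(ii)] $\Omega_1$ consists of the translated core of
$\Sigma_{\tau,\alpha}$, the half $s\geq\ell_0$ of the spoke, the half
$s\leq\ell_1$ of the rim neck, and the image of the latter under $S_1$.
\end{itemize}
Gluing $R^j\Omega_1$ to $\Omega_0$ along $R^jC_0$, for $0\leq j<k$, gives a
smooth $\calG_k$-invariant surface $M$, the \emph{cut wheel}. Its $2k$
boundary circles are the images of $C_1$. It is important that $M$ is
defined for all $(\tau,\alpha)$.

\medskip

Now take $\alpha=\alpha_k$. The element $RS_1$ of $\calG_k$ is the
reflection in the plane $\Pi:=\vec a_{\alpha_k}^{\,\perp}$. The center of
the model circle $s=\ell_1$ is
$\vec p:=\delta\,\vec e_2+(d^1+mT_{\bar\tau})\,\vec a_{\alpha_k}$, and its
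height above $\Pi$ is
\begin{equation}
\vec p\cdot\vec a_{\alpha_k}=d^1+mT_{\bar\tau}-\delta\sin(\pi/k)
=T_{\bar\tau}\,\bigl(m-\Lambda(\tau)-n\,\Gamma(\tau)\bigr).
\label{eq:height}
\end{equation}
Suppose that
\begin{equation}
m=\Lambda(\tau)+n\,\Gamma(\tau).
\label{eq:close}
\end{equation}
Then the reflection in $\Pi$ acts on the rim neck by $s\mapsto2\ell_1-s$,
so the second half of this neck is part of $R\,\Omega_1$. The boundary
circles of $M$ thus match smoothly in pairs, and we obtain a compact
$\calG_k$-invariant surface $S_{n,\tau}$. This is the approximate solution
of \cite[\S5]{JP}. Its genus is $k$ when the building blocks have genus $0$.

\subsection{Estimate of the mean curvature}

Assume (\ref{eq:close}). By (\ref{eq:Gamma}), the numbers $m$, $\ell_0$ and
$\ell_1$ are comparable to $n$. The cores vary in compact families, and each
neck is a graph over a Delaunay surface of a function which is
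$O(e^{-\gamma\rho})$ with all its derivatives. Consequently $S_{n,\tau}$
has area $O(n)$ and uniformly bounded geometry. On each neck,
\begin{equation}
\mbox{the coefficients of } \ r^2\calL-L_\tau \ \mbox{ are } \
O(e^{-\gamma\rho}),
\label{eq:coef}
\end{equation}
with $\bar\tau$ in place of $\tau$ on the rim. Fix $\beta\in(0,1)$. The mean
curvature equals $1$ outside the annuli $|s-\ell_i|\leq1$ and their images,
and hence
\begin{equation}
\|H-1\|_{\calC^{0,\beta}(S_{n,\tau})}\leq C\,e^{-cn}.
\label{eq:error}
\end{equation}

\subsection{Approximate Jacobi fields}

Keep $n$ and $m$ fixed. Let $Z_1$ and $Z_2$ be the normal velocities of $M$
when $\tau$ and $\alpha$ vary, respectively, computed at a point
$(\tau,\alpha_k)$ where (\ref{eq:close}) holds. They are
$\calG_k$-invariant functions on $M$. Let $Z_3$ be the normal velocity of
$\Omega_1$ under translation along $\vec e_2$. It is invariant under $S_1$.

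\begin{lemma}
For $n$ large, $|Z_i|+|\nabla Z_i|\leq Cn$ and $|\calL Z_i|\leq Ce^{-cn}$.
Moreover, there are numbers $A_i$, $B_i$, with $|A_i|\geq c$ and
$|B_i|\leq Cn$, such that, up to errors $O(e^{-cn})$,
\[
\begin{array}{llll}
\mbox{on } C_1: & \del_sZ_1=A_1, & \del_sZ_2=B_1+A_2\cos\theta, &
\del_sZ_3=B_2, \\[2mm]
\mbox{on } C_0: & Z_3=0, \quad \del_sZ_3=A_3, & Z_1=A_4, \quad
\del_sZ_1=B_3. &
\end{array}
\]
\label{le:fields}
\end{lemma}
{\bf Proof~:} By periodicity, the derivatives of $X$ and $\vec N$ in the
parameters grow at most linearly in $s$. Those of $\delta$, $\ell_0$ and
$\ell_1$ are $O(n)$. This gives the first bound. Outside the gluing annuli,
all the surfaces of each family have $H=1$, so $\calL Z_i=0$ there. On a
gluing annulus, the graph function and its derivatives in the parameters are
$O(e^{-cn})$ in $\calC^3$. Hence $Z_i$ differs by $O(e^{-cn})$, in $\calC^2$,
from the normal velocity $Z$ of the Delaunay model. Since $Z$ is a Jacobi
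field of the model, the second bound follows from (\ref{eq:coef}).

\medskip

It remains to compute $Z$ near the middle circle $s=\ell$ of either neck. In
the variable $t=s-\ell$, the model reads
\[
X=\vec p+\hat z(t)\,\vec a+\hat r(t)\,\vec\omega,
\]
where $\vec p$ is the center of that circle. For all values of the
parameters, $\hat z$ is odd and $\hat r$ is even. We denote the variation by
a dot and write $\dot{\vec a}=\vartheta\,\vec b$,
$\dot{\vec b}=-\vartheta\,\vec a$. As $\dot{\vec p}\cdot\vec e_3=0$, we obtain
\[
Z=\dot X\cdot\vec N=(\dot{\vec p}\cdot\vec a)\,\sigma'
-\vartheta\Bigl(r'+\hat z\,\frac{z'}{r}\Bigr)\cos\theta
+\Bigl[\dot{\hat z}\,\sigma'
-\bigl(\dot{\hat r}+(\dot{\vec p}\cdot\vec b)\cos\theta\bigr)\frac{z'}{r}\Bigr].
\]
The bracket is even in $t$ and the other terms are odd. At $t=0$ we have
$\sigma'=0$, $z'=\pm r$ and $r''=r\sigma''$, and therefore
\begin{equation}
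Z=\mp\bigl(\dot{\hat r}(0)+(\dot{\vec p}\cdot\vec b)\cos\theta\bigr), \qquad
\del_sZ=(\dot{\vec p}\cdot\vec a)\,\sigma''-\vartheta\,r\,(1+\sigma'')\cos\theta.
\label{eq:cauchy}
\end{equation}
In all cases $\dot{\vec p}=O(n)$. By (\ref{eq:turn}), $\sigma''$ and
$1+\sigma''$ are bounded away from $0$ at this point.

\medskip

On $C_1$, we have $\vartheta=1$ for $Z_2$, and $\vartheta=0$ for $Z_1$ and
$Z_3$. This gives the first line, with $A_2=-r(1+\sigma'')$. Differentiating
(\ref{eq:height}) at a point where (\ref{eq:close}) holds, we find
\[
A_1=-T_{\bar\tau}\,(\Lambda'+n\,\Gamma')\,\sigma'',
\]
so $|A_1|\geq c$ for large $n$, by (\ref{eq:Gamma}).

\medskip

On $C_0$, we have $\vartheta=0$ and $\dot{\vec p}\cdot\vec b=0$. For $Z_3$, we
have $\dot{\hat r}=0$ and $\dot{\vec p}=\vec a$, so $A_3=\sigma''$. For $Z_1$,
formula (\ref{eq:turn}) gives $|A_4|=|\dot{\hat r}(0)|=|\tau|/(2\mu_\tau)$.
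\hfill $\Box$

\section{Perturbation of $S_{n,\tau}$}

\subsection{Mapping properties}

Let $\calC^{j,\beta}_{\rm inv}$ be the space of $\calG_k$-invariant
$\calC^{j,\beta}$ functions on $S_{n,\tau}$, with the usual H\"older norm
$\|\cdot\|_{j,\beta}$ of the induced metric.

\begin{proposition}
There exist $q$ and $n_0$ such that, whenever $n\geq n_0$ and $\tau\in I$
satisfies (\ref{eq:close}) for some $m\in\N$, the operator
$\calL:\calC^{2,\beta}_{\rm inv}\to\calC^{0,\beta}_{\rm inv}$ is an
isomorphism and
\[
\|u\|_{2,\beta}\leq n^q\,\|\calL u\|_{0,\beta}
\qquad\mbox{for all } u\in\calC^{2,\beta}_{\rm inv}.
\]
\label{pr:inverse}
\end{proposition}
{\bf Proof~:} The operator $\calL$ is elliptic and self-adjoint on a compact
surface, and it commutes with averaging over $\calG_k$. It is therefore onto
$\calC^{0,\beta}_{\rm inv}$ as soon as it is injective on
$\calC^{2,\beta}_{\rm inv}$, and only the estimate has to be proved.

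\medskip

If the estimate fails, then for every $i\in\N$ there are $n_i\geq i$, a
parameter $\tau_i$ and an invariant function $u_i$ on $S_{n_i,\tau_i}$ with
\[
\|u_i\|_{2,\beta}=1, \qquad \|\calL u_i\|_{0,\beta}\leq n_i^{-i}.
\]
We may assume that $\tau_i\to\tau_\infty\in I$, and we drop the index $i$. For
a sequence of numbers $x$, we write $x\approx0$ if $x=O(n^{-j})$ for every $j$.
This property is preserved under multiplication by powers of $n$, and it holds
for $e^{-cn}$ and for $\|\calL u\|_{0,\beta}$.

\medskip

\noindent\emph{Step 1: the Cauchy data on the middle circles.} On both necks,
$u$ is even in $\theta$, by invariance under $S_3$. On the spoke it is also
invariant under $\theta\mapsto\pi-\theta$, because of $S_1$, so its modes of
order $\pm1$ vanish there. On $C_1$ we have $\del_su=0$, by reflection in
$\Pi$. The Fourier coefficients of order $0,\pm1$ of the Cauchy data of $u$ on
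$C_0$ and $C_1$ thus reduce to the four numbers
\[
y_1:=\int_{C_1}u\,d\theta, \quad y_2:=\int_{C_1}u\cos\theta\,d\theta, \quad
y_3:=\int_{C_0}u\,d\theta, \quad y_4:=\int_{C_0}\del_su\,d\theta .
\]

For each pair $(\Omega,Z)$ listed below, Green's formula and
Lemma~\ref{le:fields} give
\[
\int_{\del\Omega}(Z\,\del_\nu u-u\,\del_\nu Z)
=\int_\Omega(Z\,\calL u-u\,\calL Z)\approx0,
\]
since $\Omega$ has area $O(n)$. Near the boundary, the coordinates $(s,\theta)$
are isothermal up to $O(e^{-cn})$. The contribution of $C_0$ or $C_1$ is
therefore $\pm\int(Z\,\del_su-u\,\del_sZ)\,d\theta$ up to $O(e^{-cn})$.
Boundary circles which are images of one another contribute equally. Inserting
the values from Lemma~\ref{le:fields}, we get
\[
\begin{array}{lr}
(M,Z_1): & A_1\,y_1\approx0, \\[1mm]
(M,Z_2): & A_2\,y_2+B_1\,y_1\approx0, \\[1mm]
(\Omega_1,Z_3): & A_3\,y_3-2B_2\,y_1\approx0, \\[1mm]
(\Omega_0,Z_1): & \qquad A_4\,y_4-B_3\,y_3\approx0.
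\end{array}
\]
Hence $y_1\approx0$, $y_2\approx0$, $y_3\approx0$ and $y_4\approx0$, in this
order.

\medskip

\noindent\emph{Step 2: passing to the limit.} By (\ref{eq:coef}), we have
$|L_\tau u|\leq C(e^{-\gamma\rho}+\|\calL u\|_{0,\beta})$ on the spoke, and the
same bound for $L_{\bar\tau}u$ on the rim neck. Step 1 allows us to apply
Lemma~\ref{le:neck} to $u/C$ on both necks, with some $\e\approx0$. Extending
$\rho$ by $0$ on the cores, we conclude that
\begin{equation}
u^2\leq C\,e^{-\eta\rho}+o(1) \qquad\mbox{uniformly on } S_{n,\tau}.
\label{eq:decay}
\end{equation}
On the other hand, the Schauder estimate
$1\leq C(\sup|u|+\|\calL u\|_{0,\beta})$ provides a point where $|u|\geq c$. By
(\ref{eq:decay}), the value of $\rho$ at this point stays bounded. Using the
symmetries and passing to a subsequence, we may assume that the point always
lies in $\Omega_0$, or always lies in $\Omega_1$.

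\medskip

The surfaces $\Omega_0$ and $\Omega_1-\delta\,\vec e_2$ converge smoothly on
compact sets to $\bar\Sigma_{\tau_\infty}$ and $\Sigma_{\tau_\infty,\alpha_k}$.
A subsequence of the functions $u$ therefore converges in $\calC^2_{\rm loc}$
to a nonzero Jacobi field on one of these two surfaces. By (\ref{eq:decay}),
this field decays exponentially on every end, and so do its derivatives by the
Schauder estimates. This contradicts nondegeneracy. \hfill $\Box$

\subsection{The nonlinear argument}

We can now prove the theorem of Jleli and Pacard.

\begin{theorem}
Let $\Sigma_{\tau,\alpha}$ and $\bar\Sigma_\tau$ be as in \S3. There exist
$n_0$ and $c>0$ such that, for every $n\geq n_0$ and every $\tau\in I$ with
\[
\Lambda(\tau)+n\,\Gamma(\tau)\in\N,
\]
there is a smooth $\calG_k$-invariant function $u$ on $S_{n,\tau}$, with
$\|u\|_{2,\beta}\leq e^{-cn}$, whose normal graph is a compact immersed surface
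of constant mean curvature $1$.
\label{th:main}
\end{theorem}
{\bf Proof~:} For small $u$, the normal graph of $u$ is immersed, and twice its
mean curvature is $2H+\calL u+Q(u)$, where $H$ is the mean curvature of
$S_{n,\tau}$ and $Q(0)=0$. The map $Q$ preserves invariance. Since the geometry
of $S_{n,\tau}$ is uniformly bounded,
\[
\|Q(u)-Q(v)\|_{0,\beta}\leq C\,(\|u\|_{2,\beta}+\|v\|_{2,\beta})\,
\|u-v\|_{2,\beta}
\]
when $\|u\|_{2,\beta}$ and $\|v\|_{2,\beta}$ are at most $c$. We look for a
fixed point of
\[
F(u):=\calL^{-1}\bigl(2-2H-Q(u)\bigr)
\]
in the closed ball of radius $n^{-q-1}$ of $\calC^{2,\beta}_{\rm inv}$. By
Proposition~\ref{pr:inverse} and (\ref{eq:error}), the Lipschitz constant of $F$
on this ball is at most $C/n$, and $\|F(0)\|_{2,\beta}\leq Cn^qe^{-cn}$. For
large $n$, the map $F$ is therefore a contraction of the ball into itself. Its
fixed point satisfies $\|u\|_{2,\beta}\leq2\|F(0)\|_{2,\beta}$, which is the
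stated bound after decreasing $c$. It is smooth by elliptic regularity.
\hfill $\Box$

\medskip

For large $n$, the function $\Lambda+n\Gamma$ is positive and increasing on
$I=[\tau_-,\tau_+]$, so the theorem applies to
$n\,(\Gamma(\tau_+)-\Gamma(\tau_-))+O(1)$ values of $\tau$. In \cite{JP} the
inequality $\Gamma'>0$ is used only for this purpose, after the proof. Here it
also enters the linear analysis, through $A_1$. The axial translation field
$\sigma'$ is odd about $\Pi$, so it has no even continuation across $\Pi$ as an
approximate Jacobi field (compare \cite[\S5.5]{JP}). A displacement along the
rim has to be compensated by a change of Delaunay parameter, and the
coefficient $A_1$ measures the effect of that change.

\end{document}
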